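\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The critical exponent of $p$-ellipticity for the Lam\'e system
and for general constant coefficient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The range of $p$ for which the Lam\'e operator is $L^p$-dissipative is known in
the plane. In higher dimensions its determination is a problem of Maz'ya, and
the gap between the known necessary and sufficient conditions is unbounded. We
show that in every dimension the critical exponent is $p_*+O(1/p_*)$, where
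$p_*$ is the explicit exponent in the sufficient condition of Dindo\v{s}, Li and
Pipher. In three dimensions we also give a numerical bound for the error, valid
for all physical values of the Poisson ratio.

For arbitrary constant coefficient systems we find an algebraic criterion for
integral $p$-ellipticity which is asymptotically exact as $p\to\infty$. It shows
that the critical exponents of the Legendre--Hadamard and integral
$p$-ellipticity conditions differ asymptotically by a factor of at most
$(n+2)/2$, and that this factor is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the exponents $p\in(1,\infty)$ for which an elliptic system
\[
\mathcal Lu=\partial_h(A^{hk}\partial_ku),\qquad u:\R^n\to\R^m,
\]
is \emph{$L^p$-dissipative}, that is, satisfies
$\int\langle\mathcal Lu,|u|^{p-2}u\rangle\,dx\le0$ for all test functions $u$.
The $A^{hk}$ are real $m\times m$ matrices, and repeated indices are summed.
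Complex systems are included by separating real and imaginary parts.

Dissipativity expresses the contractivity of $e^{t\mathcal L}$ on $L^p$, and it
has been studied systematically by Cialdea and Maz'ya
\cite{CM05,CM06,CM13,CM21}. Its coercive form is the \emph{integral
$p$-ellipticity} condition of Dindo\v{s}, Li and Pipher \cite{DLP}, which extends
the scalar notion of \cite{CD,DP}. Let $p_0$ be the supremum of the exponents for
which this condition holds. By \cite{DLP}, on a Lipschitz domain the solvability
of the $L^2$ Dirichlet problem extrapolates to $2\le p<p_0(n-1)/(n-2)$.

To use such results one must compute $p_0$. This has been done for scalar
operators with constant coefficients \cite{CM05}, and for systems without mixed
derivatives and the planar Lam\'e system \cite{CM06}. The basic remaining case is
the Lam\'e operator
\begin{equation}\label{lame}
\mathcal Lu=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\qquad
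\mu>0,\quad\lambda+2\mu>0,
\end{equation}
in dimensions $n\ge3$; see \cite[Problem 43]{M} and the survey \cite{CM21}. Put
\begin{equation}\label{gamma}
\gamma=\frac{2(\lambda+\mu)}
{\lambda+3\mu+\sqrt{(\lambda+\mu)^2+\frac{4\mu(\lambda+2\mu)}{n-1}}},
\end{equation}
and write $p'=p/(p-1)$, so that $pp'=p+p'$. For $\lambda+\mu\ne0$, the best
bounds in the literature known to us are
\begin{equation}\label{known}
\frac4{\gamma^2}\le p_0p_0'\le4\left(\frac{\lambda+3\mu}{\lambda+\mu}\right)^2.
\end{equation}
The upper bound is the planar criterion of Cialdea and Maz'ya, which remains
necessary in higher dimensions (\cite{CM13}, \cite[Section 5.2]{DLP}). The lower
bound is that of \cite[Theorem 5.1]{DLP}, with the radical moved to the
denominator. For $n\ge3$ the difference between the two bounds is of the same
order as $p_0$ when $p_0$ is large. Our first main theorem shows that the error
in the lower bound is bounded, and that it tends to zero as $p_0\to\infty$.

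\begin{theorem}\label{T1}
Let $n\ge3$ and let $\mathcal L$ be the operator \eqref{lame}, with
$\lambda+\mu\neq0$.
\begin{itemize}
\item[(i)] There is a constant $K_n$, depending only on $n$, such that
\[
\frac4{\gamma^2}\le p_0p_0'\le\frac4{\gamma^2}+K_n\gamma^2 .
\]
In particular, if $p_*>2$ is defined by $p_*p_*'=4/\gamma^2$, then
$p_*\le p_0\le p_*+K_n'/p_*$.
\item[(ii)] If $n=3$ and $\lambda+\mu>0$, then
\[
\frac4{\gamma^2}\le p_0p_0'\le\frac4{\gamma^2}+\frac32 .
\]
\end{itemize}
\end{theorem}

Part (ii) covers every Poisson ratio in $(-1,1/2)$. For $\lambda=0$, for example,
it gives $26.3<p_0<27.9$, whereas the upper bound from \eqref{known} is about
$35$. Theorem \ref{T1} stops short of a complete solution of Maz'ya's problem:
we do not obtain an exact formula for $p_0$, and we do not decide whether
$p_0=p_*$.

The upper bound in \eqref{known} comes from plane waves. Our test fields are
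normal to one-parameter families of spheres. The lower bound in \eqref{known}
rests on a decomposition into three nonnegative terms. Two of these vanish
identically on our fields, and a suitable choice of the family makes the third
vanish to tenth order at the point where the field concentrates.

We then turn to arbitrary constant tensors satisfying the Legendre--Hadamard
condition. We may assume that $A^{hk}=A^{kh}$ and, after a linear change of the
variable $x$, that
\begin{equation}\label{norm}
A^{hk}=\delta^{hk}I+B^{hk},\qquad B^{hk}=B^{kh},\qquad\tr B^{hk}=0 .
\end{equation}
For a unit vector $\omega\in\R^m$ let $\Pi_\omega$ be the orthogonal projection
onto $\omega^\perp$, and set
\[
M_\omega(\xi,\xi')=\xi_h\xi'_k\,\Pi_\omega(B^{hk})^T\omega\in\R^m,
\qquad\xi,\xi'\in\R^n.
\]
Define
\begin{equation}\label{Gamma}
\Gamma(B)=\max\ \sum_{h,k=1}^n\frac{2j_hj_k}{j_h+j_k}\,|M_\omega(e_h,e_k)|^2 .
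\end{equation}
The maximum is over unit vectors $\omega$, orthonormal bases $(e_h)$ of $\R^n$,
and weights $j_h\ge0$ with $\sum j_h=1$. We use the convention $0/0=0$.

\begin{theorem}\label{T2}
For every $\eta>0$ there is $P=P(n,m,\eta)$ with the following property. If $A$
is a constant Legendre--Hadamard tensor of the form \eqref{norm}, with $B\ne0$
and $\max\{p_0,1/\Gamma(B)\}\ge P$, then
\[
\frac{4(1-\eta)}{\Gamma(B)}\le p_0\le\frac{4(1+\eta)}{\Gamma(B)} .
\]
\end{theorem}

Kresin and Maz'ya \cite{KM} proved that contractivity on $L^\infty$ forces the
principal part of a system to be scalar. Theorem \ref{T2} describes, to leading
order, how much coupling is permitted when $p$ is large but finite.

Let $p_w$ be the supremum of the exponents for which the pointwise
Legendre--Hadamard $p$-ellipticity condition holds. By \cite[Theorem 1.1]{DLP},
$p_0\le p_w$. We obtain the following converse.

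\begin{theorem}\label{T3}
Fix $n\ge2$ and $m$. For constant Legendre--Hadamard tensors,
\[
p_w\le\Big(\frac{n+2}2+o(1)\Big)p_0\qquad\text{as }p_w\to\infty .
\]
If $m\ge n(n+1)/2$, the constant $(n+2)/2$ cannot be lowered.
\end{theorem}

Section \ref{S2} contains the definitions and the decomposition mentioned above.
Theorem \ref{T1} is proved in Section \ref{S3}, where it is also applied to
variable Lam\'e coefficients. Theorems \ref{T2} and \ref{T3} are proved in
Section \ref{S4}.

\section{The $p$-ellipticity conditions and an identity for the Lam\'e system}
\label{S2}

Throughout the paper,
\[
t=1-\frac2p,\qquad\eps=1-t^2=\frac4{pp'} .
\]
For $v\in W^{1,2}(\R^n;\R^m)$ write $\rho=|v|$ and $\omega=v/|v|$, with
$\omega=0$ where $v=0$, and put
\begin{equation}\label{Ip}
I_p(v)=\int\big\langle A^{hk}(\partial_kv-t\omega\,\partial_k\rho),\
\partial_hv+t\omega\,\partial_h\rho\big\rangle\,dx .
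\end{equation}
We have $\omega\,\partial_k\rho=\omega\langle\omega,\partial_kv\rangle$, and
$\nabla v=0$ a.e.\ on $\{v=0\}$. Dominated convergence therefore shows that
$I_p$ is continuous on $W^{1,2}$. By \cite[Lemma 2]{CM06}, $\mathcal L$ is
$L^p$-dissipative if and only if $I_p\ge0$.

\begin{definition}[\cite{DLP}]
The tensor $A$ satisfies the \textbf{integral $p$-ellipticity} condition if
$I_p(v)\ge C\int|\nabla v|^2$ for some $C>0$ and all $v$. It satisfies the
\textbf{Legendre--Hadamard $p$-ellipticity} condition if, for some $C>0$,
\begin{equation}\label{LHp}
\big\langle A^{hk}\xi_h\xi_k(\eta-t\langle\omega,\eta\rangle\omega),\
\eta+t\langle\omega,\eta\rangle\omega\big\rangle\ge C|\xi|^2|\eta|^2
\end{equation}
for all $\xi\in\R^n$ and $\eta,\omega\in\R^m$ with $|\omega|=1$.
\end{definition}

The first condition implies the second. For a constant Legendre--Hadamard
tensor, each of them holds on an open interval of exponents containing $2$
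\cite[Theorem 1.1]{DLP}.

Now consider \eqref{lame}. We normalize $\mu=1$ and put $\kappa=\lambda+\mu$, so
that $\kappa>-1$, and we assume $\kappa\ne0$. Then
\begin{equation}\label{IL}
I_p(v)=\int|\nabla v|^2+\kappa(\dv v)^2\,dx-t^2E(v),\qquad
E(v)=\int|\nabla\rho|^2+\kappa(\omega\cdot\nabla\rho)^2\,dx\ge0 .
\end{equation}
This expression is affine in $\eps$ and coercive at $\eps=1$. Hence $\mathcal L$
is $L^p$-dissipative exactly for $p\in[p_0',p_0]$, and the integral condition
holds exactly for $p\in(p_0',p_0)$.

The denominator in \eqref{gamma} exceeds both $2$ and $2|\kappa|$. Thus
$|\gamma|<1$, and $\gamma$ and $\kappa-\gamma$ have the sign of $\kappa$. By the
quadratic formula,
\begin{equation}\label{quad}
(\kappa-\gamma)(\kappa-\gamma-\gamma\kappa)=\frac{(1+\kappa)\gamma^2}{n-1}.
\end{equation}
We set
\begin{equation}\label{c}
c=\frac{(n-1)(\kappa-\gamma)}{(1+\kappa)\gamma^2}
=\frac1{\kappa-\gamma-\gamma\kappa}.
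\end{equation}

On $\{v\ne0\}$ let $\partial_\omega=\omega\cdot\nabla$ and
$\nabla_\perp=\Pi_\omega\nabla$, and write
\[
y=\partial_\omega\log\rho,\qquad y_\perp=\nabla_\perp\log\rho,\qquad
b=\partial_\omega\omega .
\]
Decompose the restriction $T:\omega^\perp\to\omega^\perp$ of $\nabla\omega$ as
$T=T_0+HI$, with $\tr T_0=0$. If $\omega$ is the unit normal of a foliation, then
$H$ is the mean curvature of the leaves, and $T_0=0$ when the leaves are spheres
or hyperplanes.

The next lemma is the computation of \cite[Section 5.1]{DLP}, written as an
identity.

\begin{lemma}\label{SOS}
For $v\in W^{1,2}(\R^n;\R^n)$ we have $I_p(v)=F(v)+(\eps-\gamma^2)E(v)$, where
\begin{equation}\label{F}
F(v)=\int_{\{v\ne0\}}\rho^2\Big(|b+\gamma y_\perp|^2
+\big(|T_0|^2+\gamma\tr T_0^2\big)+(1+\kappa)\gamma^2(y+cH)^2\Big)dx\ge0 .
\end{equation}
Consequently
\begin{equation}\label{var}
\frac4{p_0p_0'}=\gamma^2-\inf_{v\ne0}\frac{F(v)}{E(v)} .
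\end{equation}
\end{lemma}

\begin{proof}
Subtract $\gamma\int(\dv v)^2-\tr((\nabla v)^2)\,dx=0$ from \eqref{IL}. With
respect to the splitting $\R\omega\oplus\omega^\perp$, the matrix
$\rho^{-1}\nabla v$ has diagonal blocks $y,T$ and off-diagonal blocks
$y_\perp,b$. The new integrand, divided by $\rho^2$, is therefore
\[
|b|^2+2\gamma\,b\cdot y_\perp+\eps|y_\perp|^2+|T|^2+\gamma\tr T^2
+(\kappa-\gamma)\big((\tr T)^2+2y\tr T\big)+\eps(1+\kappa)y^2 .
\]
The integrand of $E$ is $\rho^2(|y_\perp|^2+(1+\kappa)y^2)$, so it suffices to
take $\eps=\gamma^2$. The terms involving $y$ and $\tr T=(n-1)H$ are then
\[
\Big(\kappa-\gamma+\frac{1+\gamma}{n-1}\Big)(\tr T)^2
+2(\kappa-\gamma)\,y\tr T+(1+\kappa)\gamma^2y^2 .
\]
Multiplying \eqref{quad} by $1+\gamma$ shows that the discriminant of this form
is zero. The form thus equals $(1+\kappa)\gamma^2(y+cH)^2$, which proves the
identity. Finally, $F\ge0$ because $|\gamma|<1$.
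\end{proof}

\section{Necessary conditions for the Lam\'e system}\label{S3}

The lower bounds in Theorem \ref{T1} follow from \eqref{var}. For the upper
bounds we need fields with $F/E$ small. We shall use the following observation
twice. Suppose that a unit field has the form $\omega=u\nabla f$ with $u>0$. Then
\begin{equation}\label{bend}
b_i=\omega_h(\partial_h\omega_i-\partial_i\omega_h)=-(\nabla_\perp\log u)_i .
\end{equation}
Hence, if the level sets of $f$ are pieces of spheres or hyperplanes and
$\rho=u^{1/\gamma}G(f)$ for some function $G$, only the last term of \eqref{F}
survives.

\subsection{All dimensions}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By \eqref{gamma}, $|\gamma|\ge|\kappa|/(\kappa+2)$. So for any fixed
$\kappa_0>0$, the claim for $|\kappa|\ge\kappa_0$ follows from \eqref{known}. We
may therefore assume that $|\kappa|$ is small, depending on $n$. Put
\[
\delta=|\gamma|,\qquad\varsigma=\operatorname{sgn}\gamma,\qquad\beta=\gamma c .
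\]
As $\kappa\to0$ we have $\kappa/\gamma\to1+(n-1)^{-1/2}$, and hence
$\beta\to\sqrt{n-1}$. Thus we may assume $1\le\beta\le n$. All constants below
depend only on $n$.

\smallskip\noindent\emph{Step 1: the foliation.}
For $f$ near $0$, let $H(f)$ and $j(f)$ solve
\begin{equation}\label{ode}
H'=j-H^2,\qquad j'=-(\beta+2)Hj,\qquad H(0)=0,\quad j(0)=\varsigma .
\end{equation}
Write $x=(x',z)\in\R^{n-1}\times\R$, $e=(0,\dots,0,1)$ and $q=\frac12|x-fe|^2$.
Consider the equation
\begin{equation}\label{leaf}
\Phi(x,f):=z-f+H(f)\,q=0 .
\end{equation}
For fixed $f$ it describes a sphere, or a hyperplane, through the point $fe$.
Where $\Phi=0$, the vector
\[
\omega:=\nabla_x\Phi=e+H(f)(x-fe)
\]
satisfies $|\omega|^2=1+2H\Phi=1$, and
\[
u:=-\partial_f\Phi=1+H(z-f)-H'q=1-jq .
\]
At $(x,f)=(0,0)$ we have $u=1$. So \eqref{leaf} defines a smooth function $f(x)$
on a ball $U=B(0,2r_0)$, on which $u\ge1/2$ and $\omega=u\nabla f$. The radius
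$r_0$ and the bounds for the derivatives of $f$ are uniform in $\beta$.
Differentiating $\omega$ along a level set of $f$ gives $T=H(f)I$. Thus $T_0=0$,
and $H$ has the same meaning as in Section \ref{S2}.

\smallskip\noindent\emph{Step 2: the amplitude.}
Let $D=u\,\partial_\omega$, so that $Df=1$ and $Dx=u\omega$. By \eqref{leaf},
$z-f=-Hq$ and $(x-fe)\cdot\omega=Hq$. It follows that
\[
Dq=(x-fe)\cdot(u\omega-e)=Hq(1+u).
\]
Using \eqref{ode} and $jq=1-u$, we get
\[
Du=-j'q-j\,Dq=H(1-u)(1+\beta-u).
\]
Define
\[
\rho_1=\exp\Big(\frac1\gamma\Big(\log u-\beta\int_0^fH(s)\,ds\Big)\Big).
\]
For the field $\rho_1\omega$ we have $b+\gamma y_\perp=0$ by \eqref{bend}.
Moreover $\gamma y=u^{-2}Du-\beta H/u$, so that
\begin{equation}\label{res}
\gamma(y+cH)=\frac H{u^2}\big[(1-u)(1+\beta-u)-\beta u+\beta u^2\big]
=(1+\beta)\frac{H(1-u)^2}{u^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the quotient.}
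Near the origin,
\[
f=z+O(|x|^2),\qquad H=\varsigma z+O(|x|^2),\qquad
u=1-\tfrac12\varsigma|x'|^2+O(|x|^3).
\]
The right side of \eqref{res} is therefore $O(|x|^5)$. Also
\[
\rho_1=e^{-\Psi/\delta},\qquad\Psi=\tfrac12\big(|x'|^2+\beta z^2\big)+O(|x|^3).
\]
After decreasing $r_0$, we have $C^{-1}|x|^2\le\Psi\le C|x|^2$ and
$|\nabla\Psi|\ge C^{-1}|x|$ on $U$.

Choose $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,r_0)$,
and let $v=\chi\rho_1\omega$. The integrand of $F$ is at most $C|\nabla v|^2$,
which outside $B(0,r_0)$ is at most $C\delta^{-2}e^{-1/(C\delta)}$. Hence
\[
F(v)\le C\int_{\R^n}|x|^{10}e^{-|x|^2/(C\delta)}dx+C\delta^{-2}e^{-1/(C\delta)}
\le C\delta^{n/2+5}.
\]
On the other hand,
\[
E(v)\ge C^{-1}\delta^{-2}\int_{B(0,r_0)}|x|^2e^{-C|x|^2/\delta}dx
\ge C^{-1}\delta^{n/2-1}.
\]
By \eqref{var}, $4/(p_0p_0')\ge\gamma^2-C\gamma^6$. For small $\gamma$ this gives
$p_0p_0'\le4\gamma^{-2}+K_n\gamma^2$.

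For the last assertion, note that $\gamma^2\le4/p_*$ and that $p\mapsto p+p'$ has
derivative at least $3/4$ on $[3,\infty)$. This settles the case $p_*\ge3$. If
$p_*<3$, then $p_0\le p_0p_0'\le\frac92+K_n$, and the assertion holds with a
larger constant.
\end{proof}

\subsection{Dimension three}

Here we use the spheres through a fixed circle. They are less accurate than the
family \eqref{ode} for small $\gamma$. However, they fill out all of space, and
the resulting integrals can be evaluated exactly.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $\alpha=1/\gamma>1$. Eliminating $\kappa$ between the two expressions in
\eqref{c} gives
\begin{equation}\label{ac}
1+\kappa=\frac{\alpha(c+1)}{c(\alpha-1)},\qquad c(c-1)=2\alpha^2 .
\end{equation}
Since $c>0$, it follows that $\alpha+1\le c\le2\alpha$. Put $d=c-1\ge\alpha$.

\smallskip\noindent\emph{Step 1: the field.}
Introduce toroidal coordinates $\tau>0$, $f\in(-\pi,\pi)$ and the azimuth $\phi$
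by
\[
|x'|=u\sinh\tau,\qquad z=u\sin f,\qquad u=\frac1{\cosh\tau+\cos f}.
\]
The Euclidean metric is $u^2(d\tau^2+df^2+\sinh^2\tau\,d\phi^2)$. The level sets
of $f$ are spherical caps bounded by the circle $\{|x'|=1,\ z=0\}$. The unit
field $\omega=u\nabla f$ is smooth off this circle, and
\[
T=HI,\qquad H=u^{-1}\partial_f\log u=\sin f,\qquad
|\nabla_\perp\log u|=\sinh\tau .
\]
Set
\[
\zeta=1+\cos f,\qquad w=\frac1{u\zeta}\in(1,\infty),\qquad
\rho=u^\alpha\zeta^{\alpha+d}=w^{-\alpha}\zeta^d,\qquad v=\rho\omega .
\]
Near the circle, $u$ is comparable to the distance from it, and
$|\nabla\omega|\le C/u$. As $\alpha>1$, the field $v$ is locally Lipschitz in
$\R^3$. We have $b+\gamma y_\perp=0$, $T_0=0$, and
\begin{gather*}
y=\big(\alpha-(\alpha+d)w\big)\sin f,\qquad
y+cH=\big(1-(\alpha+d)(w-1)\big)\sin f,\\
|y_\perp|^2=\alpha^2\sinh^2\tau=\alpha^2\big(2\zeta(w-1)+\zeta^2(w-1)^2\big).
\end{gather*}

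\smallskip\noindent\emph{Step 2: the integrals.}
For fixed $f$ we have $\sinh\tau\,d\tau=\zeta\,dw$. Therefore
\[
\rho^2dx=w^{-2\alpha-3}\,\zeta^{2d-2}\,dw\,df\,d\phi .
\]
This is a finite product measure; denote averages with respect to it by
$\mathbb E$. Elementary Beta integrals give
\begin{gather*}
\mathbb E(w-1)=\frac1{2\alpha+1},\qquad
\mathbb E(w-1)^2=\frac1{\alpha(2\alpha+1)},\\
\mathbb E\,\zeta=2d\ \mathbb E\sin^2f,\qquad
\mathbb E\,\zeta^2=(4d-1)\,\mathbb E\sin^2f .
\end{gather*}
In particular $v\in W^{1,2}(\R^3;\R^3)$. Define
\[
R=\frac{\mathbb E(y+cH)^2}{\mathbb E\sin^2f},\qquad
Y=\frac{\mathbb E\,y^2}{\mathbb E\sin^2f},\qquad
Z=\frac{\mathbb E|y_\perp|^2}{(1+\kappa)\,\mathbb E\sin^2f}.
\]
Then $F(v)/E(v)=\gamma^2R/(Y+Z)$. By \eqref{ac}, $d^2=2\alpha^2-d$ and
$cd=2\alpha^2$. Using also $d\ge\alpha$ and $c\le2\alpha$, we obtain
\begin{align*}
(2\alpha+1)R&=\frac{\alpha^2+\alpha+d^2}\alpha\le3\alpha,\\
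(2\alpha+1)(Y-R)&=(2\alpha+1)c^2-2c(\alpha+2-c)=4\alpha^3+6\alpha^2-c,\\
(2\alpha+1)Z&=\frac{\alpha\big(4d(\alpha+1)-1\big)}{1+\kappa}
=(\alpha-1)\frac{8\alpha^2(\alpha+1)-c}{c+1}\ge4\alpha^2(\alpha-1).
\end{align*}
Adding the last two lines gives
$(2\alpha+1)(Y+Z-R)\ge8\alpha^3+2\alpha^2-c\ge8\alpha^3$. By \eqref{var},
\[
p_0p_0'\le4\alpha^2\Big(1+\frac R{Y+Z-R}\Big)
\le4\alpha^2+\frac{12\alpha^3}{8\alpha^3}=\frac4{\gamma^2}+\frac32 .\qedhere
\]
\end{proof}

\subsection{Application to variable Lam\'e coefficients}

Let $\Omega\subset\R^n$ be open, $n\ge3$. Let $\lambda,\mu\in L^\infty(\Omega)$,
with $\mu$ and $\lambda+2\mu$ bounded below by a positive constant. In
\cite{DLP}, the extrapolation theorem for the Dirichlet problem is applied to
the tensors
\[
A^{hk}_{il}(r)=\mu\,\delta^{hk}\delta_{il}+(\lambda+r)\,\delta^h_i\delta^k_l
+(\mu-r)\,\delta^h_l\delta^k_i,
\]
where $r(x)$ is an auxiliary function and the test functions belong to
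$W_0^{1,2}(\Omega)$. Let $\gamma_\infty=\|\gamma\|_{L^\infty(\Omega)}$, and assume
that $\gamma_\infty>0$. By \cite[Section 5.1]{DLP}, the choice $r=\mu(1-\gamma)$
gives the integral condition whenever $pp'<4/\gamma_\infty^2$. That argument is
pointwise. The next result shows how little can be gained from any other
argument or any other choice of $r$.

\begin{corollary}\label{Cor}
If $A(r)$ satisfies the integral $p$-ellipticity condition in $\Omega$ for some
$r\in L^\infty(\Omega)$, then
\[
pp'\le\frac4{\gamma_\infty^2}+K_n\gamma_\infty^2 .
\]
If $n=3$ and $\lambda+\mu>0$ a.e., then also $pp'\le4/\gamma_\infty^2+3/2$.
\end{corollary}

\begin{proof}
We freeze the coefficients as in \cite{CM06,DLP}. Let $x_0$ be a Lebesgue point
of $(\lambda,\mu,r)$, test with $v((x-x_0)/s)$ for $v\in C_0^\infty(\R^n;\R^n)$,
and let $s\to0$. This shows that the constant tensor $A(r)(x_0)$ satisfies the
integral condition. A constant $r$ contributes
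$r\int(\dv v)^2-\tr((\nabla v)^2)\,dx=0$ to \eqref{Ip}. So Theorem \ref{T1}
applies at almost every $x_0$ with $\gamma(x_0)\ne0$. Now let
$|\gamma(x_0)|\to\gamma_\infty$.
\end{proof}

Corollary \ref{Cor} concerns the hypothesis of the extrapolation theorem. It
does not say that the Dirichlet problem fails for larger exponents.

\section{General elliptic systems}\label{S4}

Let $A$ be a constant Legendre--Hadamard tensor of the form \eqref{norm}. Along
with $\Gamma$ we use
\[
W(B)=\max_{|\omega|=|\xi|=1}|M_\omega(\xi,\xi)|^2 .
\]
Taking $j=(1,0,\dots,0)$ in \eqref{Gamma} shows that $W\le\Gamma$. If $W(B)=0$,
then every vector is an eigenvector of each trace-free matrix
$(B^{hk}\xi_h\xi_k)^T$, and so $B=0$. Both $W$ and $\Gamma$ are continuous and
homogeneous of degree two. Hence both are comparable to $|B|^2$, with constants
depending on $n$ and $m$.

\subsection{The Legendre--Hadamard exponent}

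\begin{lemma}\label{weak}
If $p_w>4$, then $|B|^2\le C(n,m)/p_w$. Moreover, $p_wW(B)\to4$ as $B\to0$ with
$B\ne0$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$ and $a=A^{hk}\xi_h\xi_k$. The quadratic form of $a$ is positive,
and $\tr a=m$. In \eqref{LHp} take $\eta=\omega+\sigma\nu$, where $\nu$ is a unit
vector orthogonal to $\omega$ and $\sigma\in\R$. The left side becomes a
quadratic polynomial in $\sigma$. By compactness, \eqref{LHp} holds if and only
if
\begin{equation}\label{disc}
\big((1+t)\langle a\nu,\omega\rangle+(1-t)\langle a\omega,\nu\rangle\big)^2
<4\eps\,\langle a\omega,\omega\rangle\langle a\nu,\nu\rangle
\end{equation}
for all such $\xi,\omega,\nu$.

The right side of \eqref{disc} is at most $m^2\eps$. If $t\ge1/2$, then
\eqref{disc} and the same inequality with $\omega,\nu$ exchanged give
$|\langle a\nu,\omega\rangle|\le m\sqrt\eps$. Applying this bound also to the
pair $(\omega\pm\nu)/\sqrt2$ shows that the diagonal entries of $a$ differ by
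$O(\sqrt\eps)$. Thus $|a-I|\le C\sqrt\eps$, which is the first claim.

For small $B$ and large $p$, inequality \eqref{disc} reads
\[
\big(\langle\nu,M_\omega(\xi,\xi)\rangle+O(\eps|B|)\big)^2
<\eps\big(1+O(|B|)\big).
\]
Since $W(B)$ is comparable to $|B|^2$, the second claim follows.
\end{proof}

Since $p_0\le p_w$, the hypothesis of Theorem \ref{T2} forces $B$ to be small
when $P$ is large. It therefore suffices to prove that $p_0\Gamma(B)\to4$ as
$B\to0$. By compactness we may work along a sequence
\[
B=s\big(\widehat B+o(1)\big),\qquad s\to0^+,\qquad|\widehat B|=1 .
\]
Fix $\theta>0$ and define $p>2$ by $\eps=\theta s^2$. We shall show that, for
small $s$, the integral $p$-ellipticity condition holds if
$\theta>\Gamma(\widehat B)$ and fails if $\theta<\Gamma(\widehat B)$. As
$p\eps\to4$, this proves Theorem \ref{T2}.

Put $X_k=\rho\,\partial_k\omega\in\omega^\perp$ and
$M^{hk}(\omega)=\Pi_\omega(\widehat B^{hk})^T\omega$. The integrand of \eqref{Ip}
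equals
\[
\big\langle A^{hk}(X_k+(1-t)\omega\,\partial_k\rho),\
X_h+(1+t)\omega\,\partial_h\rho\big\rangle,
\]
and $1-t=O(s^2)$. Hence, uniformly in $v$,
\begin{equation}\label{exp}
I_p(v)=\int|X|^2+\theta s^2|\nabla\rho|^2
+2s\langle M^{hk}(\omega),X_k\rangle\partial_h\rho\,dx
+o(1)\int|X|^2+s^2|\nabla\rho|^2dx .
\end{equation}

\subsection{Sufficient condition}

The arguments for the Lam\'e system in \cite{CM06,DLP} add a null Lagrangian
whose coefficients do not depend on $v$. For a general system we let them depend
on the direction $\omega$ of $v$.

\begin{lemma}\label{minimax}
Let $\theta_1>\Gamma(\widehat B)$. There are smooth maps
$N^{hk}=-N^{kh}:S^{m-1}\to\R^m$ such that
\begin{equation}\label{N}
\sum_k\big|\big(M^{hk}(\omega)+N^{hk}(\omega)\big)\xi_h\big|^2<\theta_1
\qquad\text{whenever }|\omega|=|\xi|=1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$. The maximum over $\xi$ of the left side of \eqref{N} is
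$\max_JQ(N,J)$, where
\[
Q(N,J)=\langle M^{hk}+N^{hk},M^{lk}+N^{lk}\rangle J_{hl}
\]
and $J$ runs over the compact convex set of nonnegative symmetric matrices of
trace one. The function $Q$ is convex in $N$ and linear in $J$. By the minimax
theorem \cite{S}, $\inf_N\max_JQ=\sup_J\inf_NQ$.

Work in an orthonormal basis in which $J=\operatorname{diag}(j_1,\dots,j_n)$. A
diagonal entry contributes $j_h|M^{hh}|^2$ to $Q$. A pair $h<k$ contributes
\[
j_h|M^{hk}+N^{hk}|^2+j_k|M^{hk}-N^{hk}|^2\qquad\text{(no summation)},
\]
and the minimum of this over $N^{hk}$ is $\frac{4j_hj_k}{j_h+j_k}|M^{hk}|^2$.
Thus $\inf_NQ\le\Gamma(\widehat B)$ for every $J$, and some $N$ satisfies
\eqref{N} at the given $\omega$.

The same $N$ works in a neighbourhood of $\omega$. For each $\omega$ the set of
admissible $N$ is convex. A partition of unity on the sphere completes the proof.
\end{proof}

Suppose now that $\theta>\theta_1>\Gamma(\widehat B)$, and let
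$v\in C_0^\infty(\R^n;\R^m)$. For $\sigma>0$, the vector field with components
\[
(\rho-\sigma)_+^2\,\langle N^{hk}(\omega),\partial_k\omega\rangle,
\qquad h=1,\dots,n,
\]
is of class $C^1$ and has compact support. In its divergence, the second
derivatives of $\omega$ cancel by antisymmetry. Integrating the divergence and
letting $\sigma\to0$, we get
\[
2\int\langle N^{hk}(\omega),X_k\rangle\partial_h\rho\,dx
=-\int\langle dN^{hk}(\omega)X_h,X_k\rangle\,dx=O\Big(\int|X|^2dx\Big).
\]
After multiplication by $s$, this fits into the error term of \eqref{exp}. We may
therefore replace $M$ by $M+N$ there. By \eqref{N},
\[
I_p(v)\ge\int|X|^2+\theta s^2|\nabla\rho|^2
-2s\sqrt{\theta_1}\,|X||\nabla\rho|\,dx-o(1)\int|X|^2+s^2|\nabla\rho|^2dx .
\]
Since $\theta>\theta_1$ and $|\nabla v|^2=|X|^2+|\nabla\rho|^2$, the integral
condition holds for small $s$.

\subsection{Necessary condition}

Suppose that $\theta<\Gamma(\widehat B)$. Choose a unit vector $\omega_0$,
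orthonormal coordinates, and weights $j_h>0$ with sum one, such that
\[
S:=\sum_{h,k}m_{hk}|M^{hk}(\omega_0)|^2>\theta,\qquad
m_{hk}=\frac{2j_hj_k}{j_h+j_k}.
\]
Test with $v=\rho\omega\in W^{1,2}(\R^n;\R^m)$, where
\[
\rho=\exp\Big(-\frac12\sum_hj_hx_h^2\Big),\qquad
\omega=\frac{\omega_0+s\varphi}{|\omega_0+s\varphi|},\qquad
\varphi=\frac12\sum_{h,k}m_{hk}M^{hk}(\omega_0)\,x_hx_k .
\]
Since $\varphi\perp\omega_0$, we have $|\nabla\omega|\le s|\nabla\varphi|$.
Pointwise, $\omega\to\omega_0$ and $s^{-1}\nabla\omega\to\nabla\varphi$.

Let $\mathbb E$ denote the average with respect to the Gaussian measure
$\rho^2dx$. Then $\mathbb E\,x_hx_k=\delta_{hk}/(2j_h)$. Together with
$\frac1{j_h}+\frac1{j_k}=\frac2{m_{hk}}$, this gives
\[
\mathbb E|\nabla\log\rho|^2=\frac12,\qquad
\mathbb E|\nabla\varphi|^2=\frac S2,\qquad
2\,\mathbb E\big[\langle M^{hk}(\omega_0),\partial_k\varphi\rangle\,
\partial_h\log\rho\big]=-S .
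\]
By \eqref{exp} and dominated convergence,
\[
s^{-2}I_p(v)\longrightarrow\frac{\theta-S}2\int\rho^2dx<0 .
\]
So $\mathcal L$ is not $L^p$-dissipative for small $s$. This completes the proof
of Theorem \ref{T2}.\qed

\subsection{Comparison of the two conditions}

\begin{proof}[Proof of Theorem \ref{T3}]
If $B=0$, then $p_0=p_w=\infty$. Otherwise, Lemma \ref{weak} and Theorem \ref{T2}
give
\[
\frac{p_w}{p_0}=(1+o(1))\frac{\Gamma(B)}{W(B)}\qquad\text{as }p_w\to\infty .
\]
Fix $\omega$, $(e_h)$ and $(j_h)$ as in \eqref{Gamma}, and write
$M^{hk}=M_\omega(e_h,e_k)$. Let $\xi$ be a random vector whose coordinates in
this basis are independent centred Gaussians with variances $\sqrt{j_h}$. Then
\[
\Big|\sum_h\sqrt{j_h}\,M^{hh}\Big|^2+2\sum_{h,k}\sqrt{j_hj_k}\,|M^{hk}|^2
=\mathbb E|M_\omega(\xi,\xi)|^2\le W(B)\,\mathbb E|\xi|^4 .
\]
Here $\mathbb E|\xi|^4=\big(\sum_h\sqrt{j_h}\big)^2+2\le n+2$. The harmonic mean
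is at most the geometric mean, so $\Gamma(B)\le\frac{n+2}2W(B)$.

To see that equality occurs, let $\mathcal S$ be the space of trace-free
symmetric $n\times n$ matrices, with the Hilbert--Schmidt norm. If
$m\ge n(n+1)/2$, we can regard $\mathcal S$ as a subspace of $\R^m$ orthogonal to
a unit vector $\omega_0$. Let $Y^{hk}$ be the orthogonal projection of
$e_h\otimes e_k$ onto $\mathcal S$, and put
\[
B^{hk}\eta=s\langle Y^{hk},\eta\rangle\,\omega_0 .
\]
This tensor satisfies \eqref{norm}, and
$(B^{hk})^T\omega=s\langle\omega,\omega_0\rangle Y^{hk}$. For $|\xi|=1$ we have
$|Y^{hk}\xi_h\xi_k|^2=1-1/n$, so $W(B)=s^2(n-1)/n$. Taking $\omega=\omega_0$ and
$j_h=1/n$ in \eqref{Gamma} gives
\[
\Gamma(B)\ge\frac{s^2}n\dim\mathcal S=s^2\,\frac{(n-1)(n+2)}{2n}
=\frac{n+2}2\,W(B).
\]
Letting $s\to0$ finishes the proof.
\end{proof}

\end{document}
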